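\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremnothing}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mn}{\mathfrak{m}^{\mathrm{nor}}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Tr}{\mathrm{Tr}_\zeta}
\newcommand{\FS}{g_{\mathrm{FS}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}

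\title{A Sharp Trace Inequality for the Yamabe Operator\\ on Definite Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X$ be a closed four-manifold with non-trivial definite intersection form, and let $L_g$ denote the Yamabe operator. We prove that in every positive conformal class on $X$, the maximum of the zeta-regularized trace $\Tr(L_g^{-1})$ at fixed volume is at least its value for the Fubini--Study metric, with equality only for the Fubini--Study class. The bound does not deteriorate with the second Betti number, and it determines the min-max value of the trace on the connected sum of any number of copies of $\CP$. It fails on $S^2\times S^2$. The proof combines a spin$^c$ index argument with a sharp pointwise lower bound for the mass in terms of harmonic two-forms.
\end{abstract}

\section{Introduction}

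On a closed connected Riemannian four-manifold $(X,g)$, the subcritical GJMS operator is the Yamabe operator $L_g=\Delta_g+\frac16\scal_g$. We call a conformal class {\em positive} if $L_g>0$ for its metrics. The zeta function of $L_g$ is regular at $s=1$, and its value there is the regularized trace $\Tr(L_g^{-1})$. Extremal problems for such traces go back to Morpurgo \cite{Morpurgo} and Okikiolu \cite{Okikiolu}. We put
\begin{equation*}
 \T(X,[g_0]):=\sup\bigl\{\Tr(L_g^{-1}) \;\big|\; g\in[g_0],\ \mathrm{vol}(X,g)=\pi^2/2\bigr\}.
\end{equation*}
Here $\pi^2/2$ is the volume of the Fubini--Study metric $\FS$ with $\Ric=6\FS$.

Ludewig \cite{Ludewig} proved that the round sphere minimizes this quantity among all conformal manifolds with $\ker L_g=0$. In our normalization, this reads $\T\geq-\sqrt3/36\approx-0.048$. It is the counterpart of Aubin's inequality for the Yamabe constant and, like that inequality, it does not see the topology of $X$. One would like to know the best constant on a given manifold, that is, the counterpart of the Yamabe invariant. Our main results determine it for an infinite family of simply connected manifolds.

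\begin{theoremA}
Let $X$ be a closed connected oriented four-manifold with $b_2(X)\geq1$ and definite intersection form. Then every positive conformal class $[g_0]$ on $X$ satisfies
\begin{equation}\label{MainInequality}
 \T(X,[g_0])\;\geq\;\Tr(L_{\FS}^{-1})=-\frac1{48}.
\end{equation}
Equality holds if and only if $(X,g_0)$ is conformally equivalent to $(\CP,\FS)$. In all cases, the supremum defining $\T$ is attained by a metric of constant mass.
\end{theoremA}

Nothing is assumed about the fundamental group or the size of $b_2$. The constant is optimal for each value of $b_2$, and definiteness cannot be dropped.

\begin{theoremB}
For every $k\geq1$, the connected sum $k\CP$ of $k$ copies of $\CP$ satisfies
\begin{equation*}
 \inf_{[g_0]\ \mathrm{positive}}\T(k\CP,[g_0])=-\frac1{48},
\end{equation*}
and the infimum is attained only for $k=1$. In contrast, $S^2\times S^2$ carries positive conformal classes with $\T\leq-\frac1{45}$.
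\end{theoremB}

The closest earlier result concerns the Yamabe invariant $\sigma(X)$, the supremum of the Yamabe constants of all conformal classes on $X$. It is proved in \cite{GurskyLeBrun}, following LeBrun's computation of $\sigma(\CP)$ in \cite{LeBrun}.

\begin{theoremnothing}[Gursky--LeBrun]
If the intersection form of $X$ is definite of rank $k\geq1$, then $\sigma(X)\leq4\pi\sqrt{2k+16}$. Moreover, $\sigma(k\CP)\geq12\sqrt2\pi=\sigma(\CP)$.
\end{theoremnothing}

These two bounds agree only for $k=1$, and for $k\geq4$ the upper bound is no better than Aubin's bound $8\sqrt6\pi$. Together with the positive mass theorem, it gives $\T\geq-\sqrt{k+8}/72$. This misses \eqref{MainInequality} by a factor of two for $k=1$, and it does not improve on Ludewig's inequality for $k\geq4$. The loss for large $k$ has a simple source. The curvature of a spin$^c$ structure has a component along each of the $k$ generators of $H^2(X)$, although a single generator suffices to make the index positive. Our main observation is that the mass, which enters the trace but not the Yamabe functional, pays for all the other components.

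\medskip

The {\em mass} is the value $\m_g(x)=\zeta_{L_g}(1,x)$ of the local zeta function, so that $\Tr(L_g^{-1})=\int_X\m_g\,\dd V_g$. The {\em normalized mass}
\begin{equation}\label{DefNormalized}
 \mn_g:=\m_g+\frac{\scal_g}{288\pi^2}
\end{equation}
of \cite{Ludewig} is a conformal density of weight $-2$ (see Remark~\ref{RemarkConstant} for the constant). In a positive class other than that of the round sphere, it is positive by the positive mass theorem \cite{LeeParker}, and $\mn_g\, g$ is, up to a constant, the canonical metric of Habermann and Jost \cite{HabermannJost}. We need a quantitative form of this positivity.

Orient $X$ so that its intersection form is positive definite. By Donaldson's theorem \cite{Donaldson}, $H^2(X,\Z)/\mathrm{torsion}$ has an orthonormal basis $e_1,\dots,e_k$. Let $\omega_1,\dots,\omega_k$ be the harmonic representatives. They are self-dual, orthonormal in $L^2$, and depend only on the conformal class.

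\begin{theoremC}
Under the assumptions of Thm.~A, every $g\in[g_0]$ satisfies
\begin{equation}\label{PointwiseMass}
 \mn_g(x)\;\geq\;\frac{\sqrt2}{48\pi}\,\bigl|\pm\omega_1(x)\pm\dots\pm\omega_k(x)\bigr|_g
\end{equation}
for all $x\in X$ and all choices of signs. Consequently, the volume of the Habermann--Jost metric satisfies
\begin{equation}\label{TotalMass}
 \int_X(\mn_g)^2\,\dd V_g\;\geq\;\frac{b_2(X)}{1152\pi^2},
\end{equation}
with equality if and only if $(X,g)$ is conformally equivalent to $(\CP,\FS)$.
\end{theoremC}

The proof of \eqref{PointwiseMass} is a spin$^c$ version of Witten's argument \cite{Witten}, which was adapted to the Yamabe operator on spin manifolds in \cite{AmmannHumbert}. The right hand side arises as a charge at infinity, as in the inequality of Gibbons and Hull \cite{GibbonsHull}. For asymptotically Euclidean {\em K\"ahler} manifolds, Hein and LeBrun \cite{HeinLeBrun} expressed the mass through the first Chern class and derived a Penrose-type inequality. Ghosh \cite{Ghosh} extended their formula to almost K\"ahler metrics by a spin$^c$ Witten argument. For {\em Einstein} four-manifolds, mass estimates and gap theorems for $\FS$ are due to Gursky and Malchiodi \cite{GurskyMalchiodi}. Here no special structure is assumed.

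Our results are confined to dimension four. They also do not determine $\sigma(k\CP)$; Remark~\ref{RemarkYamabe} explains where the method stops.

\medskip

In Section~2, we relate the mass to the Green's function and record a continuity property. Section~3 contains the proof of Thm.~C. In Section~4, we insert \eqref{PointwiseMass} into the mass functional to obtain Thm.~A. The metrics required for Thm.~B are constructed in Section~5.

\section{The Mass in Dimension Four}

The precise constants matter for our argument, so we derive the formulas we need. It is convenient to include some non-compact manifolds. Call a complete four-manifold {\em tame} if its injectivity radius and scalar curvature have positive lower bounds and its curvature is bounded together with all derivatives. In this section, $(X,g)$ is either tame or closed with $L_g>0$.

Let $p_t$ be the heat kernel of $L_g$, and let $G=\int_0^\infty p_t\,\dd t$ be the minimal positive Green's function. For $y=\exp_x(rv)$ close to $x$, with $|v|=1$, and for $t\leq1$, the heat kernel expansion gives
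\begin{equation}\label{HeatExpansion}
 p_t(x,y)=\frac{e^{-r^2/4t}}{16\pi^2t^2}\bigl(\Phi_0+t\Phi_1\bigr)+R_t(x,y)
\end{equation}
with $R_t$ uniformly bounded. Here $\Phi_0=1+\frac{r^2}{12}\Ric(v,v)+O(r^3)$. Also $\Phi_1=O(r)$, because the potential of $L_g$ cancels the usual diagonal value $\frac16\scal_g$. Taking the Mellin transform, we find
\begin{equation}\label{MassHeat}
 \m_g(x)=-\frac1{16\pi^2}+\int_0^1R_t(x,x)\,\dd t+\int_1^\infty p_t(x,x)\,\dd t.
\end{equation}
In the non-compact case, this serves as the definition. We abbreviate
\begin{equation*}
 \mu_g:=288\pi^2\,\mn_g=288\pi^2\,\m_g+\scal_g,\qquad P_g:=\tfrac12\bigl(\Ric-\tfrac16\scal_g\,g\bigr).
\end{equation*}

\begin{lemma}\label{LemmaGreen}
As $r\to0$, we have
\begin{equation}\label{GreenExpansion}
 4\pi^2G(x,y)=\frac1{r^2}+\frac16P_g(v,v)+\frac{\mu_g(x)}{72}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation*}
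 \int_0^1\frac{e^{-r^2/4t}}{16\pi^2t^2}\,\dd t=\frac{e^{-r^2/4}}{4\pi^2r^2}=\frac1{4\pi^2r^2}-\frac1{16\pi^2}+O(r^2),
\end{equation*}
while the term with $\Phi_1$ integrates to $O(r|\log r|)$. By \eqref{MassHeat} and dominated convergence, $4\pi^2G=r^{-2}+\frac1{12}\Ric(v,v)+4\pi^2\m_g(x)+o(1)$. This is \eqref{GreenExpansion}.
\end{proof}

\begin{corollary}\label{CorCovariance}
If $X$ is closed, then $\mu_{e^{2\varphi}g}=e^{-2\varphi}\mu_g$. The same holds if $e^{2\varphi}g$ is a tame metric on the complement of a finite subset of $X$.
\end{corollary}

\begin{proof}
Write $\tilde g=e^{2\varphi}g$ and $2\bar\varphi=\varphi(x)+\varphi(y)$. Then $\tilde G=e^{-2\bar\varphi}G$. In the second case, this uses that isolated singularities of bounded solutions are removable, so that deleting points does not change the minimal Green's function.

The $g$-geodesic from $x$ to $y$ has $\tilde g$-length
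\begin{equation*}
 \ell=re^{\bar\varphi}\Bigl(1-\frac{r^2}{12}\nabla^2\varphi(v,v)+\frac{r^2}{24}d\varphi(v)^2+O(r^3)\Bigr).
\end{equation*}
Its $\tilde g$-curvature $\kappa$ at $x$ satisfies $\kappa^2=e^{-2\varphi}(|d\varphi|^2-d\varphi(v)^2)$, and the $\tilde g$-distance of its endpoints is $\tilde r=\ell-\kappa^2\ell^3/24+O(r^4)$. Since $P_{\tilde g}=P_g-\nabla^2\varphi+d\varphi\otimes d\varphi-\frac12|d\varphi|^2g$, we obtain
\begin{equation*}
 \tilde r^{-2}=e^{-2\bar\varphi}\Bigl(r^{-2}-\frac16(P_{\tilde g}-P_g)(v,v)\Bigr)+O(r).
\end{equation*}
Now compare the expansions \eqref{GreenExpansion} for $g$ and $\tilde g$.
\end{proof}

For $\FS$, the scalar curvature is $24$, the tensor $P$ equals the metric, and $4\pi^2G=\sin^{-2}r=r^{-2}+\frac13+O(r^2)$. Hence
\begin{equation}\label{FSValues}
 \mu_{\FS}=12,\qquad \m_{\FS}=-\frac1{24\pi^2},\qquad \Tr(L_{\FS}^{-1})=-\frac1{48}.
\end{equation}
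On the unit sphere, $4\pi^2G=(2\sin\frac r2)^{-2}$ gives $\mu=0$ and the trace $-\frac19$.

\begin{remark}\label{RemarkConstant}
The coefficient of $\scal_g$ in \eqref{DefNormalized} is twice the constant $b_4$ in the April 2017 arXiv version of \cite{Ludewig}. This does not affect the comparison with the sphere proved there. Our value can be checked against the spectrum: $L_{\FS}$ has the eigenvalues $4j^2$ with multiplicity $j^3$ for $j\geq1$, so its zeta function is $4^{-s}\zeta(2s-3)$, which equals $-\frac1{48}$ at $s=1$.
\end{remark}

\begin{lemma}\label{LemmaContinuity}
Let $(X_i,g_i,x_i)$ be tame, with bounds independent of $i$, and converge smoothly in the pointed sense to $(X,g,x)$. Then $\mu_{g_i}(x_i)\to\mu_g(x)$.
\end{lemma}

\begin{proof}
Fix $t$. By the heat kernel estimates for bounded geometry \cite{CGT}, $p_t(x_i,x_i)$ differs from the Dirichlet heat kernel of the ball $B_\rho(x_i)$ by an error that tends to zero as $\rho\to\infty$, uniformly in $i$. Hence $p_t(x_i,x_i)\to p_t(x,x)$. The remainder in \eqref{HeatExpansion} is bounded uniformly in $i$. If $\scal_{g_i}\geq6\delta>0$, then $p_t(x_i,x_i)\leq e^{-\delta(t-1)}p_1(x_i,x_i)$ for $t\geq1$. We may therefore pass to the limit in \eqref{MassHeat}.
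\end{proof}

\section{A Lower Bound for the Mass}

In this section and the next, $X$ and $[g_0]$ are as in Thm.~A, with positive definite intersection form of rank $k$. Two-forms are normed by $\omega\wedge*\omega=|\omega|^2\dd V$.

For a vector $c=(c_1,\dots,c_k)$ of odd integers, set $\omega_c=\sum c_j\omega_j$. The manifold $X$ is spin$^c$, and the first Chern classes of its spin$^c$ structures form a coset of $2H^2(X,\Z)$ consisting of characteristic elements. So there is a spin$^c$ structure whose class is $\sum c_je_j$ modulo torsion. We fix one, and equip its determinant line with a unitary connection of curvature $-2\pi i\,\omega_c$. Let $S_c^\pm$ be the spinor bundles and $D_c$ the Dirac operator.

We use the following standard facts; see \cite[Section~4]{GurskyLeBrun} and \cite{Moroianu}.
\begin{enumerate}
\item[(i)] For a real form $\omega\in\Lambda^\pm$, Clifford multiplication by $i\omega$ vanishes on $S_c^\mp$ and has the eigenvalues $\sqrt2|\omega|$ and $-\sqrt2|\omega|$ on $S_c^\pm$.
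\item[(ii)] The Lichnerowicz formula reads
\begin{equation}\label{Lichnerowicz}
 D_c^2=\nabla^*\nabla+\tfrac14\scal_g-\pi i\,\omega_c .
\end{equation}
\item[(iii)] If $\psi$ is harmonic for $g$, then $u^{-3/2}\psi$ is harmonic for $u^2g$.
\item[(iv)] A non-zero parallel section of $S_c^\pm$ makes the metric K\"ahler, with K\"ahler form in $\Lambda^\pm$ and with Ricci form equal to $2\pi\omega_c$ up to sign.
\end{enumerate}
Since $\omega_c$ is self-dual, the last term of \eqref{Lichnerowicz} is absent on $S_c^-$.

\begin{lemma}\label{LemmaKernel}
The space of harmonic sections of $S_c^+$ has dimension $\frac18\sum_j(c_j^2-1)$.
\end{lemma}

\begin{proof}
By (iii), we may assume $\scal_g>0$. Then $S_c^-$ has no harmonic sections by \eqref{Lichnerowicz}, so the dimension equals the index $\frac18(c^2-k)$.
\end{proof}

For $x\in X$, put $\gamma=4\pi^2G(x,\cdot)$. The metric $\hat g=\gamma^2g$ on $\hat X=X\setminus\{x\}$ is complete, scalar-flat and asymptotically Euclidean.

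\begin{proposition}\label{PropWitten}
For each $c\in\{\pm1\}^k$, there is a non-zero $\hat g$-harmonic section $\phi$ of $S_c^-$ over $\hat X$ with
\begin{equation}\label{WittenIdentity}
 \int_{\hat X}|\nabla\phi|^2\,\dd V_{\hat g}=\frac{\pi^2}{12}\Bigl(\mu_g(x)-6\sqrt2\pi\,|\omega_c(x)|_g\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Replacing $g$ by $u^2g$ multiplies $\hat g$ and both sides of \eqref{WittenIdentity} by $u(x)^{-2}$. We may thus work in oriented conformal normal coordinates $y$ at $x$. By \cite[Thm.~5.1 and Lemma~6.4]{LeeParker}, we then have $\Ric(x)=0$ and $\gamma=r^{-2}+A+O(r)$. Here and below, error terms may be differentiated twice. Lemma~\ref{LemmaGreen} gives $A=\mu_g(x)/72$.

We first describe the end of $\hat X$. Write $g_{ij}=\delta_{ij}+h_{ij}$. Then $h=O(r^2)$, $h_{ij}y^j=0$ and $h_{jj}=O(r^3)$. In the coordinates $z=y/|y|^2$, with $\rho=|z|$ and $\nu=z/\rho$, it follows that
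\begin{equation*}
 \hat g_{ij}=(1+2A\rho^{-2})\delta_{ij}+h_{ij}+O(\rho^{-3}).
\end{equation*}
Because $h_{ij}\nu^i=0$, we have $\nu^i(\partial_jh_{ij}-\partial_ih_{jj})=-\rho^{-1}h_{jj}-\partial_\rho h_{jj}=O(\rho^{-4})$. Therefore
\begin{equation}\label{ADM}
 \lim_{\rho\to\infty}\frac14\int_{S_\rho}\nu^i(\partial_j\hat g_{ij}-\partial_i\hat g_{jj})=\frac14\cdot12A\cdot2\pi^2=\frac{\pi^2}{12}\mu_g(x).
\end{equation}
Write $\omega_c(x)=\frac12w_{jl}\,dy^j\wedge dy^l$. In the radial gauge at $x$, the connection form of the determinant line is
\begin{equation*}
 a=-\pi i\,w_{jl}y^jdy^l+O(r^2)\,dy=-\pi i\,\rho^{-3}w_{jl}\nu^jdz^l+O(\rho^{-4})\,dz .
\end{equation*}
Since $\int_{S_1}\nu^m\nu^j=\frac{\pi^2}2\delta^{mj}$, componentwise integration gives
\begin{equation}\label{Charge}
 \lim_{\rho\to\infty}\int_{S_\rho}\nu\wedge a=-\pi^3i\,\hat w,\qquad \hat w:=\tfrac12w_{jl}\,dz^j\wedge dz^l .
\end{equation}
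The inversion reverses orientation, so $\hat w$ is {\em anti}-self-dual for the orientation of $X$. By (i), there is a constant negative spinor $\phi_0$ of unit length with $i\hat w\cdot\phi_0=\sqrt2|\omega_c(x)|\phi_0$. Using the radial gauge and the orthonormal frame $\hat g^{-1/2}\partial_{z^j}$, we regard $\phi_0$ as a section of $S_c^-$ over the end, and extend it smoothly to $\hat X$. Then $\nabla\phi_0=O(\rho^{-3})$ is square integrable.

Next, consider $B(\phi):=\int_{\hat X}(|\nabla\phi|^2-|D_c\phi|^2)\,\dd V_{\hat g}$. On $S_c^-$ over $\hat X$, we have $D_c^2=\nabla^*\nabla$. Hence
\begin{equation*}
 B(\phi_0)=\lim_{\rho\to\infty}\int_{S_\rho}\mathrm{Re}\,\langle\nabla_\nu\phi_0+\nu\cdot D_c\phi_0,\phi_0\rangle .
\end{equation*}
The connection is the spin connection plus $\frac12a$. The spin connection contributes the limit \eqref{ADM}; this is Witten's calculation, see \cite{Witten} or \cite[Appendix]{LeeParker}. The term $\frac12a$ contributes the integral of
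\begin{equation*}
 \tfrac12\langle(a(\nu)+\nu\cdot a)\cdot\phi_0,\phi_0\rangle=\tfrac12\langle(\nu\wedge a)\cdot\phi_0,\phi_0\rangle,
\end{equation*}
which tends to $-\frac{\sqrt2}2\pi^3|\omega_c(x)|$ by \eqref{Charge}. So $B(\phi_0)$ is the right hand side of \eqref{WittenIdentity}.

It remains to correct $\phi_0$ to a harmonic spinor. Let $H$ be the completion of $C_c^\infty(\hat X,S_c^-)$ in the norm $\|\nabla\xi\|_2$. It embeds into $L^4$ by Kato's inequality and the positivity of the Yamabe constant. The map $D_c:H\to L^2(\hat X,S_c^+)$ is an isometry, and we claim that it is onto.

A section $\chi$ orthogonal to its range is $\hat g$-harmonic. By (iii), $\chi'=\gamma^{3/2}\chi$ is $g$-harmonic away from $x$, and $\int\gamma|\chi'|^2\dd V_g=\int|\chi|^2\dd V_{\hat g}$ is finite. Thus $\chi'/r\in L^2(X,g)$. If $\eta_\varepsilon$ cuts off the $\varepsilon$-ball about $x$, then $\int|d\eta_\varepsilon||\chi'|\,\dd V_g\to0$. So $\chi'$ is weakly harmonic on all of $X$, and it vanishes by Lemma~\ref{LemmaKernel}. This proves the claim.

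Choose $\xi\in H$ with $D_c\xi=-D_c\phi_0$, and set $\phi=\phi_0+\xi$. This is non-zero because $\phi_0\notin L^4$. Integration by parts shows that $B(\phi_0+\xi)=B(\phi_0)$ for compactly supported $\xi$, and by continuity for all $\xi\in H$. Hence $\int|\nabla\phi|^2=B(\phi)=B(\phi_0)$.
\end{proof}

\begin{proof}[Proof of Thm.~C]
By Prop.~\ref{PropWitten},
\begin{equation}\label{MuBound}
 \mu_g\geq6\sqrt2\pi\,|\omega_c|\qquad\text{for all }c\in\{\pm1\}^k.
\end{equation}
This is \eqref{PointwiseMass}, and \eqref{TotalMass} follows from $\|\omega_c\|_2^2=k$. For $\FS$, equality holds by \eqref{FSValues}.

Suppose conversely that equality holds in \eqref{TotalMass}. Then it holds in \eqref{MuBound} at every point and for every $c$. Fix $x$. By \eqref{WittenIdentity} and (iv), each $c$ gives a K\"ahler structure on $(\hat X,\hat g)$ with K\"ahler form in $\Lambda^-$ and Ricci form $\pm2\pi\omega_c$. In particular, $\hat g$ is not Ricci-flat. Two independent parallel sections would make $\Lambda^-$ flat and $\hat g$ Ricci-flat. So all these K\"ahler forms agree up to sign, and so do all the $\omega_c$. This forces $k=1$.

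Moreover, $W^-=0$, because $\hat g$ is scalar-flat and K\"ahler for the reversed orientation. An asymptotically Euclidean K\"ahler surface is an iterated blow-up of $\mathbb{C}^2$ \cite{HeinLeBrun}, so $X$ is simply connected. By Poon's theorem \cite{Poon}, a closed simply connected self-dual four-manifold of signature one and positive scalar curvature is conformally equivalent to $(\CP,\FS)$.
\end{proof}

\section{The Mass Functional}

Let $E_g(u)=\int_X(6|du|^2+\scal_g\,u^2)\,\dd V_g$, which for $u>0$ is the total scalar curvature of $u^2g$. By Corollary~\ref{CorCovariance},
\begin{equation*}
 288\pi^2\,\Tr(L_{u^2g}^{-1})=\int_X\mu_gu^2\,\dd V_g-E_g(u).
\end{equation*}
This is the decomposition of the mass functional from \cite{Ludewig}. To see how much of the mass term we use, we introduce the conformal invariants
\begin{equation*}
 \Y_\theta(X,[g]):=\inf_{u\neq0}\frac{E_g(u)-\theta\int_X\mu_gu^2\,\dd V_g}{\|u\|_4^2}.
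\end{equation*}
The infimum is the same over $H^1(X)$ as over smooth positive functions. Thus $\Y_0$ is the Yamabe constant, and for any positive class on any closed four-manifold,
\begin{equation}\label{TandY}
 \T(X,[g])=-\frac{\Y_1(X,[g])}{288\sqrt2\pi}.
\end{equation}
Being Einstein, $\FS$ is a Yamabe minimizer, with Yamabe constant $12\sqrt2\pi$. Since $\mu_{\FS}=\frac12\scal_{\FS}$, we get for $0\leq\theta\leq2$
\begin{equation}\label{FSSobolev}
 E_{\FS}(u)-\theta\int\mu_{\FS}u^2\,\dd V\;\geq\;\Bigl(1-\frac\theta2\Bigr)E_{\FS}(u)\;\geq\;6\sqrt2\pi(2-\theta)\|u\|_4^2,
\end{equation}
with equality for constants. Hence $\Y_\theta(\CP,[\FS])=6\sqrt2\pi(2-\theta)$.

Our test function comes from the following lemma, which is the argument of Gursky and LeBrun \cite{GurskyLeBrun}.

\begin{lemma}\label{LemmaGL}
Let $c'=(3,1,\dots,1)$ and $V=4\sqrt2\pi|\omega_{c'}|$. Let $\lambda$ be the lowest eigenvalue of $6\Delta_g+\scal_g-V$, with eigenfunction $u>0$. Then $\lambda\leq0$. If $\lambda=0$, then $S_{c'}^+$ has a non-zero parallel section for the metric $u^2g$.
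\end{lemma}

\begin{proof}
As $V$ is Lipschitz, $u$ is of class $C^{2,\alpha}$. The metric $\tilde g=u^2g$ satisfies
\begin{equation}\label{ModifiedScalar}
 \scal_{\tilde g}-4\sqrt2\pi|\omega_{c'}|_{\tilde g}=\lambda u^{-2}.
\end{equation}
By Lemma~\ref{LemmaKernel} and (iii), there is a $\tilde g$-harmonic section $\psi\neq0$ of $S_{c'}^+$. The integrated form of \eqref{Lichnerowicz} holds for $C^2$ conformal factors by approximation. Together with (i), it gives
\begin{equation*}
 0\geq\int_X\Bigl(|\nabla\psi|^2+\frac\lambda4u^{-2}|\psi|^2\Bigr)\dd V_{\tilde g},
\end{equation*}
and both assertions follow.
\end{proof}

\begin{proposition}\label{PropMain}
For $\frac23\leq\theta\leq2$, we have $\Y_\theta(X,[g_0])\leq6\sqrt2\pi(2-\theta)$. For $\frac23<\theta<2$, equality implies that $(X,g_0)$ is conformally equivalent to $(\CP,\FS)$.
\end{proposition}

\begin{proof}
Let $M(x)$ be the maximum of $|\omega_c(x)|$ over $c\in\{\pm1\}^k$. Averaging $|\omega_c|^2$ over all signs gives
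\begin{equation}\label{MBound}
 M^2\geq|\omega_1|^2+\dots+|\omega_k|^2.
\end{equation}
Since $\omega_{c'}=2\omega_1+\omega_{(1,\dots,1)}$, we have $V\leq4\sqrt2\pi(2|\omega_1|+M)$. By \eqref{MuBound}, we have $\mu_g\geq6\sqrt2\pi M$. As $6\theta\geq4$, it follows that
\begin{equation}\label{Absorption}
 V-\theta\mu_g\;\leq\;\sqrt2\pi\bigl(8|\omega_1|-(6\theta-4)M\bigr)\;\leq\;6\sqrt2\pi(2-\theta)\,|\omega_1|.
\end{equation}
The forms $\omega_2,\dots,\omega_k$ no longer appear. For the function $u$ of Lemma~\ref{LemmaGL}, we conclude that
\begin{equation*}
\begin{aligned}
 E_g(u)-\theta\int_X\mu_gu^2\,\dd V_g&=\lambda\|u\|_2^2+\int_X(V-\theta\mu_g)u^2\,\dd V_g\\
 &\leq6\sqrt2\pi(2-\theta)\int_X|\omega_1|u^2\,\dd V_g\;\leq\;6\sqrt2\pi(2-\theta)\|u\|_4^2,
\end{aligned}
\end{equation*}
where the last step is the Cauchy--Schwarz inequality with $\|\omega_1\|_2=1$.

Suppose that $\frac23<\theta<2$ and that equality holds for $\Y_\theta$. Then every step above is an equality. So $\lambda=0$, $M=|\omega_1|$, and $|\omega_1|$ is a constant multiple of $u^2$. By \eqref{MBound}, we get $k=1$, hence $\omega_{c'}=3\omega_1$. The form $\omega_1$ has no zeros, so $u$ is smooth. By Lemma~\ref{LemmaGL}, (iv) and \eqref{ModifiedScalar}, the metric $u^2g$ is K\"ahler of constant positive scalar curvature. Its Ricci form $\pm6\pi\omega_1$ is self-dual, so it is Einstein. The only del Pezzo surface with $b_2=1$ is $\CP$, and its K\"ahler--Einstein metric is unique up to scaling and automorphisms.
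\end{proof}

\begin{proof}[Proof of Thm.~A]
The inequality and its equality case follow from \eqref{TandY}, \eqref{FSSobolev} and Prop.~\ref{PropMain} with $\theta=1$.

For the last assertion, we argue as in \cite{Ludewig}. We have $\Y_1\leq6\sqrt2\pi<8\sqrt6\pi$, and the latter is the Yamabe constant of the sphere. By Aubin's theorem \cite{Aubin}, which holds for an arbitrary smooth potential, the infimum $\Y_1$ is therefore attained by a smooth function $u>0$. It solves $6\Delta_gu+(\scal_g-\mu_g)u=\Lambda u^3$ for a constant $\Lambda$, which says that $288\pi^2\m_{u^2g}=-\Lambda$.
\end{proof}

\begin{remark}\label{RemarkYamabe}
The second inequality in \eqref{Absorption} needs $\theta\geq\frac23$, and the trace corresponds to $\theta=1$. The bound of Prop.~\ref{PropMain} for $\theta=0$ would give $\sigma(k\CP)=12\sqrt2\pi$ for all $k$. We do not prove this.
\end{remark}

\section{Connected Sums and Products}

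We write $Q_g(u)=E_g(u)-\int\mu_gu^2\,\dd V_g$. In view of \eqref{TandY} and Thm.~A, Thm.~B follows from the two propositions of this section. The first follows Kobayashi's treatment of connected sums \cite{Kobayashi}. The additional point is that the mass, which is not a local quantity, has to be controlled.

\begin{proposition}
For $k\geq2$, there are metrics $g_T$ of positive scalar curvature on $k\CP$ with $\liminf_{T\to\infty}\Y_1(k\CP,[g_T])\geq6\sqrt2\pi$.
\end{proposition}

\begin{proof}
For $j=1,\dots,k$, let $Z_j$ be $\CP$ with one point removed if $j\in\{1,k\}$, and with two points removed otherwise. Set $g_j=f\FS$, where $f=\sum_p\sin^{-2}d(p,\cdot)$ and $p$ runs over the removed points. From $L_{\FS}f=0$, we compute
\begin{equation*}
 \scal_{g_j}=12f^{-1}+\tfrac32f^{-3}|df|^2>0.
\end{equation*}
Near $p$, with $t=-\log d(p,\cdot)$, we have $g_j=dt^2+g_{S^3}+O(e^{-2t})$ with all derivatives. So $g_j$ is tame, and $E_{g_j}$ is equivalent to the square of the $H^1$ norm. By Corollary~\ref{CorCovariance} and \eqref{FSSobolev},
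\begin{equation}\label{PieceInequality}
 Q_{g_j}(v)\geq\tfrac12E_{g_j}(v)\geq6\sqrt2\pi\|v\|_4^2\qquad\text{for }v\in C_c^\infty(Z_j).
\end{equation}

Let $U_j\subset Z_j$ be obtained by deleting $\{t\geq3T\}$ from each end. We join the $U_j$ in a chain. To do so, we identify $\{T<t<3T\}$ in an end of $U_j$ with $\{T<t'<3T\}$ in an end of $U_{j+1}$, using $t+t'=4T$ and an isometry of $S^3$ that makes the orientations match. The result is $k\CP$. Define $g_T$ by interpolating between $g_j$ and $g_{j+1}$ on $\{|t-2T|\leq1\}$ with a fixed cutoff function. Then $g_T-g_j\to0$ uniformly on $U_j$ with all derivatives, and the metrics $g_T$ are uniformly tame for large $T$.

We claim that
\begin{equation}\label{MassConvergence}
 \sup_{U_j}|\mu_{g_T}-\mu_{g_j}|\to0 .
\end{equation}
Take any sequence $x_T\in U_j$ with $T\to\infty$. Along a subsequence, it either converges in $Z_j$ or leaves every compact set. In the first case, $(k\CP,g_T,x_T)$ and $(Z_j,g_j,x_T)$ both converge to $Z_j$, with the same base point. In the second case, both converge to $\R\times S^3$. So the claim follows from Lemma~\ref{LemmaContinuity}.

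Choose $\chi_j\in C_c^\infty(U_j)$ with $\sum\chi_j^2=1$ and $|d\chi_j|\leq C/T$. By \eqref{MassConvergence} and \eqref{PieceInequality}, we have, uniformly in $u\in C^\infty(k\CP)$,
\begin{equation*}
\begin{aligned}
 Q_{g_T}(u)&=\sum_jQ_{g_T}(\chi_ju)-6\sum_j\int|d\chi_j|^2u^2\,\dd V_{g_T}\\
 &\geq\sum_j\Bigl(Q_{g_j}(\chi_ju)-o(1)E_{g_j}(\chi_ju)\Bigr)
 \geq\bigl(6\sqrt2\pi-o(1)\bigr)\sum_j\|\chi_j^2u^2\|_{L^2(g_T)}.
\end{aligned}
\end{equation*}
By the triangle inequality, the last sum is at least $\|u^2\|_2=\|u\|_4^2$.
\end{proof}

\begin{proposition}
Let $g_R=g_{S^2}+R^2g_{S^2}$ on $S^2\times S^2$. Then $\Y_1(S^2\times S^2,[g_R])\geq\frac{32}5\sqrt2\pi$ for all large $R$.
\end{proposition}

\begin{proof}
We first estimate the mass of the limit $S^2\times\R^2$. Let $N$ run over $\frac12,\frac32,\dots$, let $b=\frac1{12}$, and let $Z(s)=\sum2N(N^2+b)^{-s}$ be the zeta function of $\Delta+\frac13$ on $S^2$. In terms of the Hurwitz zeta function,
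\begin{equation*}
 Z(s)=2\zeta\bigl(2s-1,\tfrac12\bigr)-2bs\,\zeta\bigl(2s+1,\tfrac12\bigr)+\sum_N2N^{1-2s}\Bigl[\Bigl(1+\frac b{N^2}\Bigr)^{-s}-1+\frac{bs}{N^2}\Bigr].
\end{equation*}
Hence $Z(0)=0$. Using $x-\log(1+x)\leq x^2/2$ for $x\geq0$, and writing $\gamma_E$ for Euler's constant, we also get
\begin{equation*}
 Z'(0)\leq-\frac{\log2}6-2\zeta'(-1)-\frac{\gamma_E+2\log2}6+\frac{7\zeta(3)}{144}<-0.0534.
\end{equation*}
The heat kernel of $\R^2$ is $(4\pi t)^{-1}$ on the diagonal, so the local zeta function of $S^2\times\R^2$ is $Z(s-1)/(16\pi^2(s-1))$. Thus $\mu=2+18Z'(0)<1.04$ on $S^2\times\R^2$. By Lemma~\ref{LemmaContinuity}, the constant $\mu_{g_R}$ is at most $2-2\beta$ for large $R$, where $\beta=\frac{12}{25}$.

Put $R'=\sqrt\beta R$. Let $d_1,d_2$ denote the differentials along the two factors, with norms taken with respect to $g_R$. Since $\scal_{g_R}=2+2R^{-2}$ and $\beta<1$,
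\begin{equation*}
 Q_{g_R}(u)\geq\int\Bigl(6\beta|d_1u|^2+6|d_2u|^2+\bigl(2\beta+2R^{-2}\bigr)u^2\Bigr)\dd V_{g_R}=E_{g_{R'}}(u).
\end{equation*}
As $\dd V_{g_{R'}}=\beta\,\dd V_{g_R}$, this gives $\Y_1([g_R])\geq\sqrt\beta\,\Y_0([g_{R'}])$. By \cite[Thm.~1.1]{AFP}, $\Y_0([g_{R'}])$ tends to the Yamabe constant of $S^2\times\R^2$ as $R\to\infty$. By \cite[Thm.~1.2]{PeteanRuiz}, that constant exceeds $\frac23\cdot8\sqrt6\pi$. Finally, $\sqrt\beta\cdot\frac{16}3\sqrt6\pi=\frac{32}5\sqrt2\pi$.
\end{proof}

\end{document}
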